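\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exm}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\IQ}{\mathsf{IQ}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\vd}{vd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Maximal isotropic subbundles of Hermitian bundles]{Maximal isotropic subbundles of Hermitian bundles via Quot schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

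\begin{abstract}
We count the maximal isotropic subbundles of a general Hermitian vector bundle on a double cover of curves, \'etale or ramified, in every rank and genus. The count is a case of a Vafa--Intriligator formula for the Quot scheme of isotropic subsheaves. The formula involves two determinants, raised respectively to the genus of the base and to the dimension of the Prym variety. We evaluate it in closed form for line subbundles and for isotropic subbundles of the largest rank. In these ranks we deduce the sharp unitary analogue of Hirschowitz's bound.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a vector bundle on a smooth complex projective curve of genus $g$. A subbundle of $V$ is \emph{maximal} if no subbundle of the same rank has larger degree. For general $V$ this degree was found by Hirschowitz~\cite{Hir}. When the maximal subbundles are finite in number, it is a classical problem to count them. The answer $2^g$ in rank two goes back to C.~Segre. Holla~\cite{Holla} settled all ranks with the Vafa--Intriligator formula, which Marian and Oprea~\cite{MO} later obtained by localization on the Quot scheme.

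The same two questions arise for isotropic subbundles of a bundle with a form. For symplectic and orthogonal bundles, and subbundles of the largest rank, they were answered by Choe--Hitching~\cite{CH} and Cheong--Choe--Hitching~\cite{CCH1,CCH2}. Sinha~\cite{Sinha} proved Vafa--Intriligator formulas for isotropic subsheaves of rank two.

This paper treats Hermitian forms. Hermitian bundles are torsors under unitary group schemes, which are not constant along the curve and are not reductive at the branch points. They are a basic example in~\cite{PR}. They were studied as anti-invariant bundles by Zelaci~\cite{Zel}, and they underlie the higher Siegel--Weil formula~\cite{FYZ}. The results above do not apply to them. To our knowledge, neither the count nor the sharp bound was known, outside the small ranks covered by exceptional isomorphisms.

\subsection{Hermitian bundles}
Let $\pi\colon X\to C$ be a double cover of smooth connected complex projective curves, with involution $\sigma$ and $2b\ge0$ ramification points. Write $g$ and $g_X$ for the genera of $C$ and $X$. The Prym variety has dimension
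\[
\gamma=g_X-g=g-1+b .
\]
Fix a $\sigma$-linearized line bundle $L$ on $X$ of even degree $2\ell$. The involution acts on the fibre of $L$ by $+1$ at $2b_+$ ramification points and by $-1$ at the other $2b_-$. Here $b_\pm$ are integers, because $\deg L$ is even.

A \emph{Hermitian bundle} is a vector bundle $V$ on $X$ with a perfect $\sigma$-equivariant pairing
\[
h\colon V\otimes\sigma^*V\to L,
\]
where $\sigma$ exchanges the two factors. The two linearizations of $L=\mathcal O_X$ give the $\sigma$-symmetric and $\sigma$-alternating bundles of~\cite{Zel}. We write $N$ for the rank of $V$ and set $n=\lfloor N/2\rfloor$. If $N$ is odd, then $b_-=0$.

Fix $1\le r\le n$. A subsheaf $S\subset V$ is \emph{isotropic} if $h$ vanishes on $S\otimes\sigma^*S$. Let $\IQ_d(V)$ be the projective scheme of isotropic subsheaves of rank $r$ and degree $r\ell-d$. It carries a virtual class (Section~\ref{sec:virtual}) of dimension
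\begin{equation}\label{eq:vd}
\vd(d)=(N-r)d-(g-1+b_+)D_+-(g-1+b_-)D_-,
\end{equation}
where $D_+=r(N-r)-\binom r2$ and $D_-=D_+-r$. We denote by $c_1,\dots,c_r$ the Chern classes of the dual of the universal subsheaf, restricted to a point of $X$.

\subsection{A unitary Vafa--Intriligator formula}
Take variables $c_1,\dots,c_r$, $w_1,\dots,w_{n-r}$ and $q$, with $\deg c_i=i$, $\deg w_i=2i$ and $\deg q=N-r$. Set
\begin{gather*}
p(z)=z^r-c_1z^{r-1}+\dots+(-1)^rc_r,\qquad \bar p(z)=(-1)^rp(-z),\\
w(z)=z^{N-2r}+\sum_{i=1}^{n-r}w_iz^{N-2r-2i},\qquad
\rho(z)=\bar p(z)w(z)-(-1)^Nq .
\end{gather*}
Let $A$ be the quotient of $\C[c,w,q]$ by the relations obtained by comparing coefficients of $z$ in
\begin{equation}\label{eq:relation}
p(z)\bar p(z)w(z)-q\big(p(-z)+(-1)^Np(z)\big)=z^N .
\end{equation}
For $0\le j<r$, write the remainder of $z^j\rho$ modulo $p\bar p$ as $\sum_{i=0}^{r-1}(a_{ij}z^{2i}+a'_{ij}z^{2i+1})$. Define
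\[
\sE=2^r\det(a_{ij}),\qquad \sO=\det(a'_{ij}),\qquad s=\rho(0)/q .
\]
The elements $\sE$ and $\sO$ have degrees $D_+$ and $D_-$, and $s^2=1$ in $A[q^{-1}]$. Put $\sJ=\sE$ for even $N$ and $\sJ=\sO$ for odd $N$. By Lemma~\ref{lem:algebra}, there is a unique $\C[q]$-linear map $\tau\colon A\to\C[q]$, homogeneous of degree $-\deg\sJ$, with $\tau(\sJ)=2^r\binom nr$.

Every Hermitian bundle has an isotropic subbundle $F$ of rank $n$ (Section~\ref{sec:fixed}). We choose any one and set $m=n\ell-\deg F$.

\begin{theorem}\label{thm:VI}
Let $V$ be a Hermitian bundle, and let $f(c_1,\dots,c_r)$ be homogeneous of degree $\vd(d)$. Then
\[
q^d\int_{[\IQ_d(V)]^{\vir}}f=
\begin{cases}
\tau\big(f\cdot\sO^{g}\,\sE^{\gamma}\big)&\text{if $N$ is odd},\\[3pt]
\tau\big(f\cdot\sE^{g}\,\sO^{\gamma}\,(2^rc_r)^{b_+}s^m\big)&\text{if $N$ is even}.
\end{cases}
\]
\end{theorem}

\begin{rem}
For $a\in A$, the element $\tau(\sJ a)$ is the trace of multiplication by $a$. So for $g\ge1$ the integral is a sum over the $2^r\binom nr$ solutions of~\eqref{eq:relation} at $q=1$, taken with multiplicity. For odd $N$, for instance, it equals $\sum f\,\sO^{g-1}\sE^\gamma$.
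\end{rem}

Below, a \emph{general} Hermitian bundle is one in a suitable dense open substack of the moduli stack. Its maximal isotropic subbundles of rank $r$ form a smooth scheme of the expected dimension (Proposition~\ref{prop:general}). They can therefore be finite in number only when $\vd(d)=0$.

\begin{theorem}\label{thm:count}
Let $V$ be general and suppose $\vd(d)=0$. Then $\IQ_d(V)$ is finite and reduced, and its points are maximal isotropic subbundles. Their number is given by Theorem~\ref{thm:VI} with $f=1$.
\end{theorem}

\subsection{Closed formulas}
Let $Z_\nu$ be the collection of the $2^\nu$ sets $\zeta=\{\zeta_1,\dots,\zeta_\nu\}$ that contain exactly one element from each pair of opposite roots of $z^{2\nu}=(-1)^{\nu-1}$. Let $e_i(\zeta)$ be the elementary symmetric functions, and put
\[
\Pi=\prod_{i<j}(\zeta_i+\zeta_j),\qquad s=\zeta_1\cdots\zeta_\nu\in\{\pm1\}.
\]
This use of $s$ will be seen to agree with the previous one.

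\begin{theorem}\label{thm:closed}
Let $V$ and $f$ be as in Theorem~\ref{thm:VI}.
\begin{enumerate}[\normalfont(i)]
\item If $N=2n$ and $r=n$, then
\[
\int_{[\IQ_d(V)]^{\vir}}f=2^{n(g-1+b_+)}\sum_{\zeta\in Z_n}f\cdot s^{m+g-1}(1+s)^{b_+}\,\Pi^{g_X-1},
\]
where $f$ is evaluated at $c_i=e_i(\zeta)$ for $i<n$ and $c_n=1+s$.
\item If $N=2n+1$ and $r=n$, then
\[
\int_{[\IQ_d(V)]^{\vir}}f=\Big(\frac{2^nN}{n+1}\Big)^{\gamma}\sum_{\zeta\in Z_{n+1},\ s=1}f\cdot\Big(\sum_i\zeta_i^{-1}\Big)^{\gamma}\,\Pi^{g_X-1},
\]
where $f$ is evaluated at $c_i=e_i(\zeta)$.
\item If $r=1$, $N\ge3$, $g_X\ge2$ and $\vd(d)\ge0$, then
\[
\int_{[\IQ_d(V)]^{\vir}}c_1^{\vd(d)}=2^{\,d+1-g-b_-}(N-1)^gN^\gamma .
\]
\end{enumerate}
\end{theorem}

\begin{exm}
Suppose $g_X\ge2$, $r=n$ and $\vd(d)=0$. On $Z_3$ the function $s\Pi$ takes the value $3$ six times and the value $-1$ twice. We obtain the following numbers of maximal isotropic subbundles.
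\begin{itemize}
\item For $N=5$ there are $3^g\,40^\gamma$.
\item For $N=6$, $\pi$ \'etale and $m\equiv g-1 \pmod 2$, there are $8^{g-1}(6\cdot9^{g-1}+2)$.
\item For $N=6$, $C=\mathbb P^1$, $b_+=0$ and $m\equiv g_X\pmod 2$, there are $\frac14\big(3^{g_X}-(-1)^{g_X}\big)$.
\end{itemize}
\end{exm}

\subsection{Application to the existence of subbundles}
The sums above are traces on the quantum cohomology of a Grassmannian. This allows us to prove that they are positive, which gives the analogue of Hirschowitz's theorem.

\begin{cor}\label{cor:bound}
Assume $g_X\ge2$, $N\ge3$ and $r\in\{1,n\}$. If $N=2r$ and $b_+=0$, then the parity of $m$ depends only on $V$, and we let $d_0$ be the least integer with $\vd(d_0)\ge0$ and $d_0\equiv m\pmod2$. In all other cases, let $d_0$ be the least integer with $\vd(d_0)\ge0$.

Then every Hermitian bundle has an isotropic subbundle of rank $r$ and degree at least $r\ell-d_0$. A general one has none of larger degree.
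\end{cor}

\subsection{Further questions}
For $1<r<n$, Theorem~\ref{thm:count} determines the number of isotropic subbundles with $\vd(d)=0$, but we do not prove that this number is always nonzero. We therefore leave the extension of Corollary~\ref{cor:bound} to these ranks open. We also do not treat line bundles $L$ of odd degree, for which each sign occurs at an odd number of ramification points.

\subsection{Plan of the paper}
In Section~\ref{sec:prelim} we construct the virtual class, show that it is enumerative, and study the algebra $A$. Section~\ref{sec:loc} proves Theorem~\ref{thm:VI}. The localization on products of symmetric powers follows~\cite{MO}. The summation over degrees by Lagrange inversion is the technique used in~\cite{OP}, \cite{Sinha} and~\cite[\S3]{SZ}. That an integral over a product of Jacobians yields a power of a determinant is familiar from Witten's work~\cite{Wit}. What is particular to our setting is that $\sigma$ splits this integral into two different determinants, which we identify with $\sE$ and $\sO$. Sections~\ref{sec:closed} and~\ref{sec:bound} contain the proofs of Theorem~\ref{thm:closed} and Corollary~\ref{cor:bound}.

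\section{Preliminaries}\label{sec:prelim}

\subsection{The virtual class}\label{sec:virtual}
For a vector bundle $S$ on $X$, the Hermitian forms on $S$ are the sections of
\[
\Herm(S)=\big(\pi_*(S^\vee\otimes\sigma^*S^\vee\otimes L)\big)^\sigma .
\]
Suppose $S$ has rank $r$ and degree $r\ell-d$. Then $\Herm(S)$ is a bundle of rank $r^2$ on $C$. Its pullback is a subsheaf of $S^\vee\otimes\sigma^*S^\vee\otimes L$, which has degree $2rd$. The quotient is the sum of the $(-1)$-eigenspaces at the ramification points. Hence
\begin{equation}\label{eq:degherm}
\deg\Herm(S)=rd-\tbinom r2b_+-\tbinom{r+1}2b_- .
\end{equation}

Over the smooth stack of rank $r$ bundles $S$ on $X$, consider the derived total spaces of $R\Gamma(X,S^\vee\otimes V)$ and $R\Gamma(C,\Herm S)$. The rule $\phi\mapsto\phi^*h$ maps the first to the second. Take the derived preimage of the zero section, and restrict to the open set where $\phi$ is injective as a map of sheaves. The result is a derived scheme with truncation $\IQ_d(V)$. Its tangent complex at $S$ is the hypercohomology of the complex
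\[
\beta\colon\pi_*(S^\vee\otimes V/S)\to\Herm(S),\qquad
\beta(\alpha)=h(\alpha\,\cdot,\cdot)+h(\cdot,\alpha\,\cdot),
\]
placed in degrees $0$ and $1$.

Wherever $S$ is a subbundle, $V/S$ surjects onto $\sigma^*S^\vee\otimes L$. Symmetrization is surjective, so $\beta$ is surjective over the corresponding open subset of $C$. Thus $\beta$ has torsion cokernel and is surjective on $H^1$. The tangent complex is therefore concentrated in degrees $0$ and $1$.

By~\cite{STV} we obtain a perfect obstruction theory, and by~\cite{BF} a virtual class. Its dimension is
\[
Nd-r(N-r)(g_X-1)-\chi(\Herm S),
\]
which equals~\eqref{eq:vd} by~\eqref{eq:degherm}. The construction works in families and is equivariant under automorphisms of $(V,h)$. In particular, the integrals in Theorem~\ref{thm:VI} are constant in connected families of Hermitian bundles.

\subsection{General Hermitian bundles}
Since $h$ is perfect, the map $\pi_*\mathcal End(V)\to\Herm(V)$ given by the same formula as $\beta$ is surjective. Let $\mathfrak u(V)$ be its kernel. Deformations of $(V,h)$ are governed by this vector bundle on the curve $C$. So the stack of Hermitian bundles is smooth, with tangent space $H^1(C,\mathfrak u(V))$.

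For an isotropic subbundle $S$, put $\cN_S=\ker\beta$. The tangent and obstruction spaces of $\IQ_d(V)$ at $S$ are $H^0(\cN_S)$ and $H^1(\cN_S)$.

\begin{prop}\label{prop:general}
Fix $d$ and let $V$ be general. Then $H^1(\cN_S)=0$ for every isotropic subbundle $S\subset V$ of rank $r$ and degree at least $r\ell-d$.
\end{prop}

\begin{proof}
Let $B$ be a smooth chart of finite type of the moduli stack. Only finitely many of the relative schemes $\IQ_{d'}\to B$ with $d'\le d$ are nonempty. Stratify them by smooth locally closed subvarieties. By generic smoothness, all strata are submersive over a dense open subset of $B$. For $V$ in this subset, $S$ extends to an isotropic subbundle of every first-order deformation of $(V,h)$.

Let such a deformation be given by a \v Cech cocycle of $\mathfrak u(V)$. The extension of $S$ is given by local sections of $\cN_S$, whose differences are the image of the cocycle. So the natural map $H^1(\mathfrak u(V))\to H^1(\cN_S)$ is zero.

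Now let $x\in X$ be an unramified point. The fibre of $\mathfrak u(V)\to\cN_S$ at $\pi(x)$ is the surjection from $\mathrm{End}(V_x)$ onto the tangent space of the flag variety at $S_x\subset S_x^\perp\subset V_x$. Hence $\mathfrak u(V)\to\cN_S$ has torsion cokernel, and the map on $H^1$ is also surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}, given Theorem~\ref{thm:VI}]
An isotropic subbundle of rank $r$ and degree greater than $r\ell-d$ would have $\chi(\cN_S)<0$. By Proposition~\ref{prop:general} there is none. The saturation of an isotropic subsheaf is isotropic, so every point of $\IQ_d(V)$ is a maximal isotropic subbundle. At each point $H^1(\cN_S)=0$, and so $H^0(\cN_S)=0$. The scheme is thus finite and reduced, and its virtual class is its fundamental class.
\end{proof}

\subsection{The equivariant algebra}
Let $\Lambda=\{\pm1,\dots,\pm n\}$, with $0$ adjoined if $N$ is odd. Take variables $t_1,\dots,t_n$ of degree one, and set
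\[
t_{-j}=-t_j,\qquad t_0=0,\qquad R(z)=\prod_{j\in\Lambda}(z-t_j).
\]
Define the $\C[q,t]$-algebra $A_T$ by replacing $z^N$ with $R(z)$ in~\eqref{eq:relation}. The definitions of $\sE$, $\sO$ and $\sJ$ are unchanged. Expanding the definition of $\rho$ gives two identities in $A_T[z]$:
\begin{align}
p(z)\rho(z)&=R(z)+q\,p(-z),\label{eq:prho}\\
\rho(z)\rho(-z)&=q^2+(-1)^{N-r}w(z)R(z).\label{eq:rhorho}
\end{align}
The second shows that $s^2=1$ in $A[q^{-1}]$. If $N$ is odd, then $w(0)=0$ and $s=1$.

\begin{lem}\label{lem:algebra}
The algebra $A_T$ is free over $\C[q,t]$ of rank $2^r\binom nr$. There is a $\C[q,t]$-linear map $\tau_T\colon A_T\to\C[q,t]$ of degree $-\deg\sJ$ with $\tau_T(\sJ a)=\Tr(a)$ for all $a$. The map $\tau$ of the introduction exists, is unique, and equals $\tau_T|_{t=0}$.
\end{lem}

\begin{proof}
Both sides of the defining identity are monic of degree $N$ and have the parity of $N$. So there are $n$ relations, of degrees $2,4,\dots,2n$, in the $n$ unknowns $c_i,w_i$. At $q=t=0$ their only solution is the origin. Hence $A_T$ is a finite free complete intersection over $\C[q,t]$, of rank $2^nn!/\big(r!\,2^{n-r}(n-r)!\big)$.

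Varying $p$ by $\alpha$ and $w$ by $\omega$ changes the left side of~\eqref{eq:relation}, to first order, by
\[
(\alpha\rho)(z)+(-1)^N(\alpha\rho)(-z)+\omega\,p\bar p .
\]
Division by $p\bar p$ shows that the Jacobian determinant is $\pm\sE$ for even $N$ and $\pm2^r\sO$ for odd $N$. A finite free complete intersection carries a residue functional that sends the Jacobian times $a$ to $\Tr(a)$, see~\cite{SS}. We take for $\tau_T$ the appropriate constant multiple of it. It is homogeneous because the relations are.

Finally, the top graded piece of the Artinian complete intersection $A/qA$ is spanned by $\sJ$. So $A$ has a homogeneous $\C[q]$-basis consisting of $\sJ$ and elements of smaller degree. A map of degree $-\deg\sJ$ kills the latter, which proves uniqueness.
\end{proof}

\section{Torus localization}\label{sec:loc}

In this section we prove Theorem~\ref{thm:VI}.

\subsection{Fixed loci}\label{sec:fixed}
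A Hermitian form in at least two variables over $\C(X)$ defines a quadratic form in at least four variables over $\C(C)$. By Tsen's theorem it has an isotropic vector. By induction and saturation, $V$ has an isotropic subbundle of rank $n$.

Choose a complete flag in the subbundle $F$ fixed in the introduction, and extend it to $V$ by taking orthogonals. The Rees construction deforms $(V,h)$ to its associated graded Hermitian bundle. We may therefore assume that
\[
V=\bigoplus_{j\in\Lambda}M_j,\qquad \deg M_j=\ell+m_j,
\]
where the $M_j$ are line bundles and $h$ pairs $M_j$ only with $\sigma^*M_{-j}$. We have $m_{-j}=-m_j$ and $m=-(m_1+\dots+m_n)$.

Let $T=(\C^*)^n$ act on $M_j$ with weight $-t_j$. This action preserves $h$. The fixed isotropic subsheaves are
\[
S=\bigoplus_{i\in I}S_i,\qquad S_i=M_i(-E_i),
\]
where $I\subset\Lambda$ has $r$ elements, $I\cap(-I)=\emptyset$, and $E_i$ is an effective divisor of some degree $k_i$. Set $d_i=k_i-m_i$, so that $\sum_id_i=d$. The fixed components are the products $\prod_{i\in I}X^{(k_i)}$ of symmetric powers.

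On such a component the virtual tangent bundle has class
\begin{multline*}
\sum_{i\in I,\,j\in\Lambda}R\Gamma(S_i^\vee\otimes M_j)-\sum_{i,j\in I}R\Gamma(S_i^\vee\otimes S_j)\\
-\sum_{i<j}R\Gamma(S_i^\vee\otimes\sigma^*S_j^\vee\otimes L)-\sum_{i\in I}R\Gamma(C,\Herm S_i).
\end{multline*}
The fixed part consists of the terms with $j=i$ in the first two sums. It is the tangent bundle of the component, so the virtual class of the component is its fundamental class. We write $\cN^{\vir}$ for the moving part.

\subsection{The virtual normal bundle}
We use the standard facts on symmetric powers in~\cite[Chapter VIII]{ACGH}. Write the K\"unneth decomposition for the universal subsheaves as
\[
c_1^T(S_i^\vee)=x_i+\delta_i+(d_i-\ell)[\mathrm{pt}],\qquad x_i=t_i+\eta_i .
\]
Here $\eta_i$ is the class of the divisors through a fixed point, and $\delta_i$ is pulled back from $H^1(\Pic^{k_i}X)\otimes H^1(X)$.

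The eigenspaces $H^1(X)^\pm$ of $\sigma$ are orthogonal, of dimensions $2g$ and $2\gamma$. Split $\delta_i=\delta_i^++\delta_i^-$ accordingly, and define classes $\theta_{ij}^\pm$ by
\[
\delta_i^\pm\delta_j^\pm=-2\theta_{ij}^\pm[\mathrm{pt}].
\]
Then $\theta_i=\theta_{ii}^++\theta_{ii}^-$ is the theta class of $\Pic^{k_i}X$.

Consider a family of line bundles on a curve, with Euler characteristic $\chi$ and first Chern class $x+\delta+k[\mathrm{pt}]$, where $\delta^2=-2\Theta[\mathrm{pt}]$ and $x$ has nonzero weight. By Grothendieck--Riemann--Roch, its derived pushforward has Chern character $e^x(\chi-\Theta)$. Its equivariant Euler class is therefore $x^\chi e^{-\Theta/x}$. The moving terms have the following data:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
&x&\chi&\Theta\\\hline
S_i^\vee\otimes M_j&x_i-t_j&d_i+m_j+1-g_X&\theta_i\\
S_i^\vee\otimes S_j&x_i-x_j&d_i-d_j+1-g_X&\theta_i+\theta_j-2\theta_{ij}^+-2\theta_{ij}^-\\
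S_i^\vee\otimes\sigma^*S_j^\vee\otimes L&x_i+x_j&d_i+d_j+1-g_X&\theta_i+\theta_j+2\theta_{ij}^+-2\theta_{ij}^-\\
\Herm S_i&2x_i&d_i-b_-+1-g&2\theta_{ii}^+
\end{array}
\]
The last row concerns a line bundle on $C$. Its pullback to $X$ has mixed K\"unneth component $2\delta_i^+$, and so has $\Theta=4\theta_{ii}^+$. On $C$ this value is halved, because $\pi^*[\mathrm{pt}]=2[\mathrm{pt}]$.

In the second row, the exponentials for $(i,j)$ and $(j,i)$ cancel. That row thus contributes $(-1)^{(r-1)d}\Delta(x)^{1-g_X}$ to $1/e_T(\cN^{\vir})$. Here and below,
\[
\Delta(x)=\prod_{i\ne j}(x_i-x_j),\qquad \Pi(x)=\prod_{i<j}(x_i+x_j).
\]

\subsection{Integration over a fixed component}
By Poincar\'e's formula, the Abel--Jacobi map $X^{(k)}\to\Pic^kX$ pushes $\eta^a$ forward to $\theta^{g_X-k+a}/(g_X-k+a)!$. So for a power series $\Phi(\eta)$ with coefficients in $H^*(\Pic^kX)$,
\begin{equation}\label{eq:poincare}
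\int_{X^{(k)}}\Phi(\eta)=\Res_{\eta=0}\int_{\Pic^kX}\Phi(\eta)\,\eta^{-(k+1-g_X)}e^{\theta/\eta}\,d\eta .
\end{equation}
The right side vanishes for $k<0$, since $\theta^{g_X+1}=0$. We may therefore let the $d_i$ range over all integers. Note that the new factor in~\eqref{eq:poincare} is exactly what the first row of the table would contribute for $j=i$.

After applying~\eqref{eq:poincare} for each $i\in I$, the exponentials combine to
\[
\exp\Big(\sum_{i,j\in I}H^+_{ij}\theta_{ij}^++\sum_{i,j\in I}H^-_{ij}\theta_{ij}^-\Big),
\]
where $H^\pm$ are the symmetric matrices
\begin{equation}\label{eq:H}
H^\pm=\operatorname{diag}\bigg(\frac{R'(x_i)}{R(x_i)}-\sum_{k\in I}\frac1{x_i+x_k}\bigg)\mp\bigg(\frac1{x_i+x_j}\bigg)_{i,j\in I}.
\end{equation}

\begin{lem}
The integral of this exponential over $\prod_i\Pic^{k_i}X$ equals $(\det H^+)^g(\det H^-)^\gamma$.
\end{lem}

\begin{proof}
Choose symplectic bases $(u_a,v_a)$ of the two spaces $H^1(X,\C)^\pm$, and write $\delta_i=\sum_a(\xi_{ia}u_a+\xi'_{ia}v_a)$. Then $\theta^\pm_{ij}=\frac12\sum_a(\xi_{ia}\xi'_{ja}+\xi_{ja}\xi'_{ia})$, with $a$ running over $g$ values for the sign $+$ and $\gamma$ values for the sign $-$. For each $a$, the top term of $\exp(\sum_{i,j}H^\pm_{ij}\xi_{ia}\xi'_{ja})$ is $\det H^\pm\prod_i\xi_{ia}\xi'_{ia}$. Finally, $\prod_{i,a}\xi_{ia}\xi'_{ia}=\prod_i\theta_i^{g_X}/g_X!$ has integral $1$.
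\end{proof}

On a fixed component, $c_1,\dots,c_r$ restrict to the elementary symmetric functions of the $x_i$, so that $p(z)=\prod_i(z-x_i)$. Put
\begin{equation}\label{eq:qi}
q_i=(-1)^{r-1}\frac{R(x_i)}{\prod_{k\in I}(x_i+x_k)}=-\frac{R(x_i)}{p(-x_i)} .
\end{equation}
The factors of the integrand that depend on the $d_i$, including the sign $(-1)^{(r-1)d}$, multiply to $\prod_iq_i^{-d_i}$. The virtual localization formula~\cite{GP} now reads
\begin{equation}\label{eq:loc}
\int_{[\IQ_d(V)]^{\vir}}f=\sum_I\ \sum_{\sum d_i=d}\ \Res_{x_i=t_i}\ G\cdot\det H^+\prod_{i\in I}\frac{dx_i}{q_i^{d_i}},
\end{equation}
where
\begin{multline}\label{eq:G}
G=f\cdot(\det H^+)^{g-1}(\det H^-)^\gamma\bigg(\frac{\prod_iR(x_i)}{\Delta(x)\Pi(x)}\bigg)^{g_X-1}\\
\times(2^rc_r)^{1-g-b_-}\prod_{j\in\Lambda}p(t_j)^{-m_j}.
\end{multline}

\subsection{Summation over the degrees}
Specialize $t$ so that the numbers $t_j$, $j\in\Lambda$, are distinct. Near the point $(t_i)_{i\in I}$, each $q_i$ is $x_i-t_i$ times a unit. So the $q_i$ are local coordinates, and $G$ is a Laurent series in them.

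By~\eqref{eq:H} and~\eqref{eq:qi}, we have $\partial\log q_i/\partial x_j=H^+_{ij}$. Hence the residue in~\eqref{eq:loc} is the coefficient of $\prod_iq_i^{d_i}$ in $G$. To sum over all $(d_i)$ with total $d$, we set every $q_i$ equal to $q$:
\begin{equation}\label{eq:sum}
\int_{[\IQ_d(V)]^{\vir}}f=[q^d]\sum_IG\big(x^I(q)\big).
\end{equation}
Here $x^I(q)$ is the solution of
\begin{equation}\label{eq:bethe}
R(x_i)+q\,p(-x_i)=0\qquad(i\in I)
\end{equation}
that tends to $(t_i)_{i\in I}$ as $q\to0$.

Let $q\ne0$ be small. The polynomial $R(z)+q\big(p(-z)+(-1)^Np(z)\big)$ has the parity of $N$ and vanishes at each $x_i$. It therefore vanishes at the $2r$ distinct points $\pm x_i$, and equals $p\bar pw$ for a unique $w$. So each $x^I(q)$ defines a point of $\operatorname{Spec}A_T$ over $(q,t)$.

These $2^r\binom nr$ points are distinct. By Lemma~\ref{lem:algebra} they form the whole fibre, which is reduced. Thus
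\begin{equation}\label{eq:tau}
\tau_T(a)=\sum_I(a/\sJ)\big(x^I(q)\big)\qquad\text{for }a\in A_T .
\end{equation}

The poles in~\eqref{eq:G} prevent us from setting $t=0$ directly. The next lemma removes them.

\begin{lem}\label{lem:dets}
At the point $x^I(q)$ we have
\[
\frac{\prod_iR(x_i)}{\Delta(x)\Pi(x)}\cdot\big(\det H^+,\ \det H^-\big)=
\begin{cases}
(\sE,\ 2^rc_r\sO)&\text{if $N$ is even},\\
(2^rc_r\sO,\ \sE)&\text{if $N$ is odd}.
\end{cases}
\]
\end{lem}

\begin{proof}
Let $\alpha_j=p(z)/(z-x_j)$. By~\eqref{eq:prho}, $\alpha_j\rho=\big(R(z)+qp(-z)\big)/(z-x_j)$. This polynomial vanishes at $x_i$ for $i\ne j$. Using~\eqref{eq:bethe}, we also find
\[
(\alpha_i\rho)(x_i)=R'(x_i)-R(x_i)\sum_{k\in I}\frac1{x_i+x_k},\qquad
(\alpha_j\rho)(-x_i)=-\frac{(-1)^NR(x_i)}{x_i+x_j}.
\]
Therefore
\begin{equation}\label{eq:entries}
(\alpha_j\rho)(x_i)\pm(-1)^N(\alpha_j\rho)(-x_i)=R(x_i)H^\pm_{ij}.
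\end{equation}

Let $v=\prod_{i<j}(x_j-x_i)$. The coefficient matrix of the $\alpha_j$ in the basis $1,z,\dots,z^{r-1}$ has determinant $\prod_jp'(x_j)/v=\Delta(x)/v$. The matrix of values of $1,z^2,\dots,z^{2r-2}$ at the $x_i$ has determinant $v\,\Pi(x)$. Reduction modulo $p\bar p$ does not change values at $\pm x_i$. Hence
\begin{align*}
\det\big((\alpha_j\rho)(x_i)+(\alpha_j\rho)(-x_i)\big)&=\Delta(x)\Pi(x)\,\sE,\\
\det\big((\alpha_j\rho)(x_i)-(\alpha_j\rho)(-x_i)\big)&=\Delta(x)\Pi(x)\,2^rc_r\sO .
\end{align*}
Comparison with~\eqref{eq:entries} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:VI}]
Evaluating~\eqref{eq:prho} at $t_j$ gives $p(-t_j)/p(t_j)=\rho(t_j)/q$. So the last factor of~\eqref{eq:G} equals
\[
s_T=\prod_{j\in\Lambda,\ m_j>0}\big(\rho(t_j)/q\big)^{m_j}\in A_T[q^{-1}].
\]
We have $g_X-1=(g-1)+\gamma$ and $\gamma+1-g-b_-=b_+$, and $b_-=0$ for odd $N$. Lemma~\ref{lem:dets} therefore gives $G=f\,\Omega/\sJ$, where
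\[
\Omega=\begin{cases}
\sO^g\,\sE^\gamma\,s_T&\text{if $N$ is odd},\\
\sE^g\,\sO^\gamma\,(2^rc_r)^{b_+}s_T&\text{if $N$ is even}.
\end{cases}
\]
By~\eqref{eq:sum} and~\eqref{eq:tau}, the integral equals $[q^d]\,\tau_T(f\Omega)$. This is a polynomial in $t$, so we may set $t=0$.

The element $s_T$ then becomes $s^{|m_1|+\dots+|m_n|}=s^m$, which is $1$ for odd $N$. By~\eqref{eq:vd}, the resulting Laurent polynomial in $q$ is homogeneous of degree $(N-r)d$. It is thus a multiple of $q^d$.
\end{proof}

\section{Evaluation at roots of unity}\label{sec:closed}

We now prove Theorem~\ref{thm:closed}. Throughout, $q=1$ and $t=0$. In each case we exhibit $2^r\binom nr$ distinct solutions of~\eqref{eq:relation}, so that $\tau(a)$ is the sum of $a/\sJ$ over them.

\subsection{The case $N=2n$, $r=n$}\label{sec:even}
Here $w=1$ and $\rho=\bar p-1$. The relation~\eqref{eq:relation} is equivalent to~\eqref{eq:rhorho}, which reads
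\[
\rho(z)\rho(-z)=1+(-1)^nz^{2n}.
\]
Its solutions are $\rho=\prod_i(z+\zeta_i)$ with $\zeta\in Z_n$. They have $s=\prod_i\zeta_i$, $c_i=e_i(\zeta)$ for $i<n$, and $c_n=1+s$.

For $\deg\alpha<n$ we have $\deg\alpha\rho<2n$, so no reduction modulo $p\bar p$ is needed. Since $\rho(-\zeta_i)=0$, both polynomials $(\alpha\rho)(z)\pm(\alpha\rho)(-z)$ take the value $\alpha(\zeta_i)\rho(\zeta_i)$ at $\zeta_i$. The ratio of the Vandermonde determinants of $(\zeta_i^2)$ and $(\zeta_i)$ is $\Pi$, and $\prod_i\rho(\zeta_i)=2^ns\Pi^2$. Hence
\begin{equation}\label{eq:EO}
\sE=2^ns\,\Pi,\qquad\sO=\Pi .
\end{equation}
Substituting in Theorem~\ref{thm:VI} gives part (i).

\subsection{The case $N=2n+1$, $r=n$}
Now $w=z$ and $\rho=z\bar p+1$. Again~\eqref{eq:relation} is equivalent to~\eqref{eq:rhorho}. The solutions are $\rho=\prod_i(z+\zeta_i)$ with $\zeta\in Z_{n+1}$ and $s=1$, and they have $c_i=e_i(\zeta)$.

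On polynomials $\alpha$ of degree at most $n$, consider the maps
\[
\Phi_+(\alpha)=(\alpha\rho)(z)+(\alpha\rho)(-z),\qquad
\Phi_-(\alpha)=\frac{(\alpha\rho)(z)-(\alpha\rho)(-z)}{2z}.
\]
They take values in the even polynomials of degree at most $2n$. The calculation of Section~\ref{sec:even} gives $\det\Phi_+=2^{n+1}\Pi$ and $\det\Phi_-=\Pi$ in the monomial bases.

The polynomial $\Phi_-(z^n)$ is monic of degree $2n$, and $\Phi_-(z^j)$ has smaller degree for $j<n$. So $\sO=\Pi$.

To find $\sE$, let $\alpha_0=\Phi_+^{-1}(p\bar p)$, and let $\kappa$ be its coefficient of $z^n$. Applying $\Phi_+$ to $1,\dots,z^{n-1},\alpha_0$ shows that $\sE=\kappa\det\Phi_+$. We have
\[
z^2p\bar p=(-1)^{n+1}\big(\rho(z)-1\big)\big(\rho(-z)-1\big),
\]
and so $\alpha_0(\zeta_i)=(-1)^n\zeta_i^{-2}\big(1-\rho(\zeta_i)^{-1}\big)$. By Lagrange interpolation, $\kappa=\sum_i\alpha_0(\zeta_i)/\prod_{j\ne i}(\zeta_i-\zeta_j)$. We evaluate this with the identities
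\[
\sum_i\frac{\zeta_i^{-2}}{\prod_{j\ne i}(\zeta_i-\zeta_j)}=(-1)^n\sum_i\zeta_i^{-1},\qquad
\rho(\zeta_i)\prod_{j\ne i}(\zeta_i-\zeta_j)=\frac{(-1)^n(2n+2)}{\zeta_i}.
\]
The first is the residue theorem for $z^{-2}/\prod_j(z-\zeta_j)$. The second follows by differentiating $\prod_j(z^2-\zeta_j^2)=z^{2n+2}-(-1)^n$. We obtain
\[
\kappa=\Big(1-\frac1{2n+2}\Big)\sum_i\zeta_i^{-1},\qquad
\sE=\frac{2^nN}{n+1}\,\Pi\sum_i\zeta_i^{-1}.
\]
This proves part (ii).

\subsection{Line subbundles}
Let $r=1$ and $x=c_1$. The solutions of~\eqref{eq:relation} are the $N-1$ roots of $x^{N-1}=2$, together with $x=0$ when $N$ is even.

At $x=0$ we have $\rho=z^{N-1}-1$, so $\sO=0$ for $N\ge4$. Since $g_X\ge2$ forces $\gamma\ge1$, this solution does not contribute.

At the other solutions, \eqref{eq:prho} gives $\rho(x)=2N-1$, $\rho(-x)=-(-1)^N$ and $s=1$. Hence
\[
(\sE,\sO)=\begin{cases}(2N-2,\ N/x)&\text{if $N$ is even},\\ (2N,\ (N-1)/x)&\text{if $N$ is odd}.\end{cases}
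\]
In both cases each solution contributes $2^{\,d+1-g-b_-}(N-1)^{g-1}N^\gamma$. This proves part (iii).\qed

\begin{exm}
As a check, take $X=C=\mathbb P^1$ and $L=\mathcal O_X$ with $b_+=1$. Let $V$ be trivial of rank $5$ with a constant symmetric form. For $r=2$, the scheme $\IQ_0(V)$ is the orthogonal Grassmannian $\mathbb P^3$, and $c_1$ is twice the hyperplane class. Part (ii) gives $\int c_1^3=3\cdot2^3/3=8$, as it should.
\end{exm}

\section{Application to the existence of subbundles}\label{sec:bound}

\subsection{A positivity lemma}
Let $\nu\ge2$, and let $\widetilde Z_\nu\supset Z_\nu$ be the collection of all $\nu$-element sets of roots of $z^{2\nu}=(-1)^{\nu-1}$. We use the following description of the quantum cohomology of $\mathrm{Gr}(\nu,2\nu)$ at $q=1$, see~\cite{ST,Rie}.

It is the ring of functions on $\widetilde Z_\nu$. Its Schubert basis consists of the Schur functions $s_\lambda(\zeta)$, for $\lambda$ in the $\nu\times\nu$ square. The structure constants are nonnegative, and those of curve degree zero are the Littlewood--Richardson coefficients.

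In this ring $\Pi$ is the Schur function of the staircase $(\nu-1,\dots,1)$. It vanishes outside $Z_\nu$. We write $s=\prod_i\zeta_i$, $u=\sum_i\zeta_i$ and $\bar u=\sum_i\zeta_i^{-1}$.

\begin{lem}\label{lem:positive}
Let $k,a,a'\ge0$ and $j$ be integers with $k\binom\nu2+a-a'=\nu j$. Then the sum of $Y=\Pi^ku^a\bar u^{a'}s^{-j}$ over $\widetilde Z_\nu$ is positive, and the sum of $sY$ is zero.
\end{lem}

\begin{proof}
Multiplying all $\zeta_i$ by a primitive $2\nu$-th root of unity preserves $Y$ and changes the sign of $s$. This proves the second claim.

The sum of $Y$ is the trace of multiplication by $Y$. Write $Y_1\succeq Y_2$ if $Y_1-Y_2$ is a nonnegative combination of Schubert classes. This order is respected by traces and by multiplication by elements $\succeq0$. Since $s$ has finite order, $s^{-1}\succeq0$ and $\bar u=e_{\nu-1}(\zeta)s^{-1}\succeq0$. The classical Pieri and Littlewood--Richardson rules give
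\[
u\bar u\succeq1,\qquad u^\nu\succeq s,\qquad\Pi^2\succeq s^{\nu-1}.
\]

By the first inequality we may assume $a=0$ or $a'=0$. Complex conjugation sends $(\Pi,u,s)$ to $(\Pi s^{1-\nu},\bar u,s^{-1})$ and preserves our hypothesis, so we may assume $a'=0$. By the other two inequalities we may further assume $a<\nu$ and $k\le1$. If $k=0$, then $Y=1$.

If $k=1$, then $j=\lfloor\nu/2\rfloor$. Put $j'=\nu-1-j$, $\lambda=(j',\dots,1)$ and $\lambda^+=\lambda+(j^\nu)$. The columns of $\lambda^+/\lambda$ have lengths $j+1,\dots,2j$ and $j',\dots,1$. Let $\mu$ be the partition with these column lengths. All three partitions fit in the square.

The partition $\mu$ contains the staircase and has $a$ more boxes, so $\Pi u^a\succeq s_\mu$. Filling each column of $\lambda^+/\lambda$ with $1,2,\dots$ gives a Littlewood--Richardson tableau of content $\mu$. Hence $s_\mu s_\lambda\succeq s_{\lambda^+}=s^js_\lambda$. It follows that $Ys_\lambda\succeq s_\lambda$, and the trace of $Y$ is at least $1$.
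\end{proof}

\subsection{Proof of Corollary~\ref{cor:bound}}
For $\vd(d)\ge0$, let $P_d$ be the integral of $c_1^{\vd(d)}$ over $[\IQ_d(V)]^{\vir}$. If $r=1$, then $P_d>0$ by Theorem~\ref{thm:closed}(iii).

Suppose $r=n$, and apply Lemma~\ref{lem:positive} with $k=g_X-1$ and $a=\vd(d)$. Since $k\ge1$, the function $Y$ is supported on $Z_\nu$, where $s^2=1$.

For $N=2n+1$, take $\nu=n+1$, $a'=\gamma$ and $j=d-\gamma$. The hypothesis of the lemma is~\eqref{eq:vd}. By Theorem~\ref{thm:closed}(ii), $P_d$ is a positive multiple of $\sum(1+s)Y$. So $P_d>0$.

For $N=2n$, take $\nu=n$, $a'=0$ and $j=d-(g-1+b_+)$, and use Theorem~\ref{thm:closed}(i). If $b_+>0$, then $P_d$ is again a positive multiple of $\sum(1+s)Y$. If $b_+=0$, it is a positive multiple of $\sum s^{m+d}Y$. In that case $P_d$ is positive for $d\equiv m\pmod2$ and zero otherwise. Since $P_d$ does not depend on the choice of $F$, all isotropic subbundles of rank $n$ in $V$ have degrees of the same parity.

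In every case $P_{d_0}>0$, so $\IQ_{d_0}(V)$ is nonempty. The saturation of any of its points is an isotropic subbundle of degree at least $r\ell-d_0$.

Now let $V$ be general, and let $S$ be an isotropic subbundle of rank $r$ and degree $r\ell-d$ with $d\le d_0$. Proposition~\ref{prop:general} gives $\vd(d)=h^0(\cN_S)\ge0$. When the parity condition applies, we have just seen that $d\equiv m\pmod2$. Hence $d=d_0$.\qed

\end{document}
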